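\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}

\begin{document}

\title[A sharp form of Pommerenke's theorem]{A sharp form of Pommerenke's theorem on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolic domain, quasihyperbolic geodesic, Pommerenke's theorem, Gehring-Hayman property, separation property, Hilbert space.}

\begin{abstract}
Let $\gamma$ be a curve in a $\delta$-hyperbolic domain of $\R^n$, where $\delta\ge1$. We prove that a quasihyperbolic geodesic with the same end points can be parametrized so that each of its subarcs has diameter at most $e^{75n\delta}$ times that of the corresponding subcurve of $\gamma$. This contains both Pommerenke's inequality and the Gehring-Hayman inequality, and it extends to doubling spaces. The order of the exponent is optimal: for large $\delta$, the best constants in these two inequalities and in the separation property are all $\exp(\Theta(n\delta))$. In Hilbert space both inequalities fail, even for a quasihyperbolically bilipschitz image of a uniform domain.
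\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

The subject of this paper is the size of quasihyperbolic geodesics in Gromov hyperbolic domains. Let $G\subsetneq\R^n$, $n\ge2$, be a domain with quasihyperbolic metric $k$, inner length metric $\sigma$, and boundary distance $d(\cdot)$. We call $G$ \emph{$\delta$-hyperbolic} if $(G,k)$ is $\delta$-hyperbolic in the sense of Gromov; throughout, $\delta\ge1$. Consider the following conditions, required for every quasihyperbolic geodesic $\alpha$ and every curve $\gamma$ in $G$ with the same end points:
\begin{enumerate}
\item \emph{Gehring-Hayman property}: $\ell(\alpha)\le C_{gh}\,\ell(\gamma)$;
\item \emph{Pommerenke property}: $\diam(\alpha)\le C_{po}\diam(\gamma)$;
\item \emph{Separation property}: $\sigma(z,\gamma)\le C_{sp}\,d(z)$ for all $z\in\alpha$.
\end{enumerate}

The first two go back to Gehring and Hayman \cite{GH} and Pommerenke \cite{Po}, who treated hyperbolic geodesics of simply connected planar domains. Heinonen and Rohde \cite{HR} and Heinonen and N\"akki \cite{HN} extended them to quasiconformal images of uniform domains. By the work of Bonk, Heinonen, and Koskela \cite{BHK} and of Balogh and Buckley \cite{BB}, conditions (1) and (3) together characterize Gromov hyperbolicity. For (2), Zhou, Rasila, and Guan proved the following.

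\begin{thm}[{\cite[Theorem 1.2]{ZRG}}]\label{thm-ZRG}
Every $\delta$-hyperbolic domain $G\subsetneq\R^n$ has the Pommerenke property with a constant $C_{po}=C_{po}(n,\delta)$.
\end{thm}

Their constant comes from the Loewner function of a conformal deformation of $G$ and is not estimated. Koskela, Lammi, and Manojlovi\'c \cite{KLM} obtained (1) and (3) in a class of Ahlfors regular spaces. More recently, Guo, Huang, and Wang \cite{GHW3} obtained (1) and (3) in doubling length spaces, with computable constants, and showed that (3) alone implies hyperbolicity there. Their argument includes a bound for the inner diameter of $\alpha$, but in terms of $\ell(\gamma)$ rather than $\diam(\gamma)$. To our knowledge, the order of growth of the best constants has not been determined, nor has it been settled whether they must depend on $n$ for general Gromov hyperbolic domains.

We answer both questions. Our first result is an inequality which holds for all subcurves at once. It is stated for $Q$-dimensional spaces (Definition \ref{def-Q}). These include all $n$-dimensional normed spaces, with $Q=n$, and all complete doubling length spaces, with some $Q$.

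\begin{thm}\label{thm-1}
Let $G$ be a $\delta$-hyperbolic proper subdomain of a $Q$-dimensional space. Let $\gamma:[0,1]\to G$ be a curve, and let $\alpha$ be a quasihyperbolic geodesic from $\gamma(0)$ to $\gamma(1)$. Then $\alpha$ has a continuous, weakly monotone parametrization $\omega:[0,1]\to\alpha$ such that
\begin{equation}\label{eq-main}
\diam\big(\omega([s,t])\big)\le e^{75Q\delta}\diam\big(\gamma([s,t])\big)\quad\text{for all }0\le s\le t\le1.
\end{equation}
In particular,
$$\diam(\alpha)\le e^{75Q\delta}\diam(\gamma)\quad\text{and}\quad \ell(\alpha)\le e^{75Q\delta}\ell(\gamma).$$
Moreover, $\sigma(z,\gamma)\le e^{50Q\delta}d(z)$ for all $z\in\alpha$.
\end{thm}

Thus the geodesic also inherits every modulus of continuity of $\gamma$, up to the same factor. The second result shows that the exponent has the right order in both variables simultaneously.

\begin{thm}\label{thm-2}
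There are absolute constants $c>0$ and $\delta_0\ge1$ such that the following hold for all $n\ge2$ and $\delta\ge\delta_0$.
\begin{enumerate}
\item There are a $\delta$-hyperbolic domain in $\R^n$ and a curve $\gamma$ in it, with distinct end points, such that every quasihyperbolic geodesic $\alpha$ joining them satisfies $\diam(\alpha)\ge e^{cn\delta}\ell(\gamma)$.
\item There are a $\delta$-hyperbolic domain in $\R^n$ and a curve $\gamma$ in it such that every quasihyperbolic geodesic joining the end points of $\gamma$ contains a point $z$ with $\dist(z,\gamma)\ge e^{cn\delta}d(z)$.
\end{enumerate}
Consequently, the least constants $C_{po}$, $C_{gh}$, and $C_{sp}$ valid for all $\delta$-hyperbolic domains of $\R^n$ lie between $e^{cn\delta}$ and $e^{75n\delta}$.
\end{thm}

As in \cite{HN,ZRG}, the upper bounds lead to a version of Ostrowski's Faltensatz. The next statement makes \cite[Theorem 1.4]{ZRG} explicit and extends it to metric spaces. A \emph{cross-section} of $G$ is a connected, relatively closed set $\Sigma\subset G$ such that $G\setminus\Sigma$ has two components.

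\begin{thm}\label{thm-3}
Let $G$ be as in Theorem \ref{thm-1}, let $\Sigma$ be a cross-section of $G$, and let $G_1,G_2$ be the components of $G\setminus\Sigma$. If $L$ is a quasihyperbolic geodesic with end points in $G_1$, then
$$\sigma(x,\Sigma)\le 3e^{100Q\delta}\min\{d(x),\diam(\Sigma)\}\quad\text{for all }x\in L\cap G_2.$$
\end{thm}

\subsection{Gromov hyperbolic domains in Hilbert space}
Heinonen and Rohde \cite[Remark 2.25]{HR} and V\"ais\"al\"a \cite[Section 6]{V05} asked whether the Gehring-Hayman theorem survives in Banach spaces for suitable images of uniform domains. Our construction gives a negative answer. Since geodesics need not exist in this setting, we state it for all curves of nearly minimal quasihyperbolic length.

\begin{thm}\label{thm-4}
There are a bounded Gromov hyperbolic domain $G\subset\ell^2$ and curves $\gamma_m$ in $G$, with end points $x_m\ne y_m$, such that the following holds. If $\lambda\ge1$ is fixed and $\alpha_m$ are curves in $G$ from $x_m$ to $y_m$ with $\ell_k(\alpha_m)\le\lambda k(x_m,y_m)$, then
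$$\frac{\diam(\alpha_m)}{\ell(\gamma_m)}\to\infty\quad\text{as }m\to\infty.$$
Moreover, there is a homeomorphism of $G$ onto a uniform domain of $\ell^2$ which is bilipschitz in the quasihyperbolic metrics.
\end{thm}

\begin{rem}
The preprint \cite{GHW1} asserts the Gehring-Hayman inequality for quasigeodesics in every Banach space domain that is coarsely quasihyperbolically equivalent to a uniform domain. Theorem \ref{thm-4} contradicts that assertion. We have not located the step of \cite{GHW1} responsible for the discrepancy. Our proof is given in full and uses nothing from that paper.
\end{rem}

\begin{rem}
The methods and their origins are as follows.
\begin{enumerate}
\item For Theorem \ref{thm-1} we average over a family of geodesics from one point to $\gamma$. This is a discrete form of the modulus arguments of \cite{BHK,KLM,ZRG}, in the spirit of Semmes' pencils of curves \cite{Se}. By working directly in $(G,k)$ we avoid the Loewner function and keep the exponent linear in $Q\delta$.
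\item The examples are unions of balls arranged along a hyperbolic filling of an interval (compare \cite{BS,BuSc}), with radii that decay too fast. It is known that too fast a decay destroys the Gehring-Hayman property of abstract conformal deformations \cite{RSZ}. To realize this in a domain we give the balls nearly orthogonal directions. Orthogonal directions were used earlier in V\"ais\"al\"a's broken tubes \cite{V04}.
\end{enumerate}
\end{rem}

Section \ref{sec-2} collects notation and quoted results. The main estimate is proved in Section \ref{sec-3}, and Theorems \ref{thm-1} and \ref{thm-3} are deduced from it in Section \ref{sec-4}. Sections \ref{sec-5} and \ref{sec-6} contain the proofs of Theorems \ref{thm-2} and \ref{thm-4}.

\section{Preliminaries}\label{sec-2}

\subsection{Metric geometry}
The distance in the ambient space is written $|x-y|$, and $\ell$, $\diam$, and $\dist$ refer to it. Curves are defined on compact intervals.

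\begin{defn}\label{def-Q}
Let $Q\ge1$. A proper geodesic metric space is \emph{$Q$-dimensional} if, whenever $0<r\le R$, a subset of a closed ball of radius $R$ with mutual distances at least $r$ has at most $(4R/r)^Q$ points.
\end{defn}

In an $n$-dimensional normed space, volume comparison gives the bound $(1+2R/r)^n$, so we may take $Q=n$. If every ball can be covered by $N\ge2$ balls of half the radius, we may take $Q=\log_2N$.

\subsection{Quasihyperbolic metric and uniform domains}
Let $G$ be a proper subdomain of a geodesic space $X$, and let $d(x)=\dist(x,X\setminus G)$. The quasihyperbolic length of a curve $\beta$ in $G$ is $\ell_k(\beta)=\int_\beta ds/d$. The metrics $k(x,y)$ and $\sigma(x,y)$ are the infima of $\ell_k(\beta)$ and $\ell(\beta)$, respectively, over curves in $G$ from $x$ to $y$. Both induce the original topology. If $X$ is proper, then $(G,k)$ is geodesic \cite[Proposition 2.8]{BHK}.

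Because $d$ is $1$-Lipschitz, every curve $\beta$ in $G$ from $x$ to $y$ satisfies
\begin{equation}\label{eq-k1}
\ell_k(\beta)\ge\log\Big(1+\frac{\ell(\beta)}{d(x)}\Big)\ge\log\Big(1+\frac{|x-y|}{d(x)}\Big).
\end{equation}
In particular, $\log d$ is $1$-Lipschitz with respect to $k$. Integration along a geodesic of $X$ shows that
\begin{equation}\label{eq-k2}
|x-y|\le d(x)/2\quad\text{implies}\quad k(x,y)\le 2|x-y|/d(x)\le1.
\end{equation}
Finally, a quasihyperbolic geodesic $\alpha$ from $x$ to $y$ satisfies
\begin{equation}\label{eq-k3}
\ell(\alpha)\le(e^{k(x,y)}-1)\,d(x)\le2e^{k(x,y)}|x-y|.
\end{equation}
The second inequality is clear if $d(x)<2|x-y|$. Otherwise it follows from \eqref{eq-k2} and $e^t-1\le te^t$.

A domain is \emph{uniform} if, for some $A\ge1$, any two points $x,y$ in it can be joined by a curve $\beta$ with $\ell(\beta)\le A|x-y|$ and $\min\{\ell(\beta[x,z]),\ell(\beta[z,y])\}\le Ad(z)$ for all $z\in\beta$.

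\begin{lem}[{\cite[Theorem 6.16]{V91}}]\label{lem-unif}
A proper subdomain $G$ of a Banach space is uniform if there is a constant $C$ such that, for all $x,y\in G$,
$$k(x,y)\le C\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big)+C.$$
\end{lem}

\subsection{Gromov hyperbolicity}
The Gromov product in $(G,k)$ is $(x|y)_z=\frac12(k(x,z)+k(y,z)-k(x,y))$. It is $1$-Lipschitz in each of the three variables. The space is \emph{$\delta$-hyperbolic} if
$$(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta\quad\text{for all }x,y,z,u.$$
The same definition applies in any metric space. It suffices to check it for one base point $z$, at the cost of doubling $\delta$. In geodesic spaces it is quantitatively equivalent to thinness of geodesic triangles; see \cite[Chapter III.H]{BH}. Graphs carry the path metric with edges of length one.

\begin{lem}[Frink's lemma, {\cite[Lemma 2.2.5]{BuSc}}]\label{lem-frink}
Let $q:Z\times Z\to[0,\infty)$ be symmetric, vanish exactly on the diagonal, and satisfy $q(a,b)\le2\max\{q(a,u),q(u,b)\}$. Then there is a metric $D$ on $Z$ with $q/4\le D\le q$.
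\end{lem}

\begin{lem}[{\cite[Proposition 3.1]{Bow}}]\label{lem-bow}
Let $\mathcal G$ be a connected graph and $h\ge0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing $x$ and $y$, such that
\begin{enumerate}
\item $\mathcal L(x,y)$ has diameter at most $h$ in $\mathcal G$ if $x,y$ are equal or adjacent;
\item $\mathcal L(x,y)$ lies in the $h$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all vertices $x,y,z$.
\end{enumerate}
Then $\mathcal G$ is hyperbolic with a constant depending only on $h$.
\end{lem}

\subsection{Dimension reduction}
The following is the Johnson-Lindenstrauss lemma \cite{JL}, applied to the given vectors and the origin, and followed by polarization and normalization.

\begin{lem}\label{lem-JL}
There is an absolute constant $C$ with the following property. If $N\ge2$ and $n\ge C\log N$, then any $N$ unit vectors of a Hilbert space can be replaced by unit vectors of $\R^n$ so that each inner product changes by at most $1/20$.
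\end{lem}

\section{Gromov hyperbolic domains}\label{sec-3}

In this section, $G$ is a $\delta$-hyperbolic proper subdomain of a $Q$-dimensional space. We fix a point $z\in G$ and a curve $\gamma$ in $G$ with end points $x\ne y$, and we write
$$\tau=(x|y)_z,\qquad K_w=\{u\in G: k(u,w)\le1\}.$$

\begin{lem}\label{lem-pencil}
There is a probability measure $\mathbb P$ on a finite family of quasihyperbolic geodesics $\beta$ from $z$ to points of $\gamma$ such that
$$\mathbb P(\beta\cap K_w\ne\emptyset)\le32\cdot2^{(\tau-k(z,w))/\delta}\quad\text{for all }w\in G.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-frink} to $q(a,b)=2^{-(a|b)_z/\delta}$ for $a\ne b$, and $q(a,a)=0$. We obtain a metric $D$ on $G$ with $D(a,b)\le2^{-(a|b)_z/\delta}$ for all $a,b$, and
$$S:=D(x,y)\ge\tfrac14\,2^{-\tau/\delta}.$$
Choose points $x=b_0,b_1,\dots,b_N=y$ of $\gamma$ with $k(b_{i-1},b_i)\le1$, and a geodesic from $z$ to each $b_i$. For $s\in(0,S]$, let $i$ be the first index with $D(x,b_i)\ge s$. Put $a_s=b_i$, and let $\beta_s$ be the chosen geodesic to $b_i$. Since $(b_{i-1}|b_i)_z\ge k(z,b_i)-1$, we have
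\begin{equation}\label{eq-as}
0\le D(x,a_s)-s\le D(b_{i-1},b_i)\le2^{(1-k(z,a_s))/\delta}.
\end{equation}
Let $\mathbb P$ be the distribution of $\beta_s$ when $s$ is uniformly distributed in $(0,S]$.

Put $t=k(z,w)$, and suppose that $\beta_s$ and $\beta_{s'}$ meet $K_w$ at $u$ and $u'$. Then $k(z,a_s)$ and $k(z,a_{s'})$ are at least $t-1$. Since $k(a_s,a_{s'})\le k(a_s,u)+2+k(u',a_{s'})$, we also have
$$(a_s|a_{s'})_z\ge\tfrac12\big(k(z,u)+k(z,u')-2\big)\ge t-2.$$
Hence \eqref{eq-as} gives
$$|s-s'|\le D(a_s,a_{s'})+2^{(2-t)/\delta}\le2\cdot2^{(2-t)/\delta}\le8\cdot2^{-t/\delta}.$$
Dividing by $S$ proves the lemma.
\end{proof}

Call a function $\Psi:G\to(0,\infty)$ \emph{admissible} if it is $1$-Lipschitz with respect to $\sigma$ and there is a point $p\in G$ such that
$$\Psi(u)\ge|u-p|+d(p)\quad\text{for all }u\in G.$$
In this case $f:=d/\Psi\le1$. For every rectifiable curve $\beta$ from $a$ to $b$,
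\begin{equation}\label{eq-ug}
\Big|\log\frac{\Psi(a)}{\Psi(b)}\Big|\le\int_\beta\frac{ds}{\Psi}=\int_\beta f\,ds_k,
\end{equation}
where $ds_k=ds/d$. Thus $\log\Psi$ is $1$-Lipschitz and $\log f$ is $2$-Lipschitz with respect to $k$.

Fix a maximal set $W\subset G$ whose mutual $k$-distances exceed $1$. The sets $K_w$, $w\in W$, cover $G$.

\begin{lem}\label{lem-pack}
If $\Psi$ is admissible and $R>0$, then
$$\sum_{w\in W,\ R/e\le\Psi(w)\le R}f(w)^{Q+1}\le2(16e)^Q.$$
\end{lem}

\begin{proof}
All points in the sum lie within distance $R$ of $p$. For $i\ge0$, those with $2^{-i-1}<f(w)\le2^{-i}$ have $d(w)>2^{-i-1}R/e$. By \eqref{eq-k2}, their mutual distances exceed $2^{-i-2}R/e$. There are therefore at most $(16e\,2^i)^Q$ of them, and they contribute at most $(16e)^Q2^{-i}$. Now sum over $i$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lem}\label{lem-key}
If $\Psi$ is admissible, then there is a point $a\in\gamma$ with
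$$\Big|\log\frac{\Psi(a)}{\Psi(z)}\Big|\le2\tau+50Q\delta.$$
\end{lem}

\begin{proof}
Let $L$ be the minimum of $|\log(\Psi/\Psi(z))|$ on $\gamma$. Parametrize each geodesic $\beta$ of Lemma \ref{lem-pencil} by $t=k(z,\cdot)$, and let $t_\beta$ be the first time at which $|\log(\Psi/\Psi(z))|=L$. Put
$$t_0=\tau+22Q\delta,\qquad g(t)=2^{(t_0-t)/(Q\delta)}.$$
In \eqref{eq-ug} we use $f\le1$ for $t\le t_0$, and $f\le g+f^{Q+1}g^{-Q}$ for $t>t_0$. This gives
\begin{equation}\label{eq-L}
L\le t_0+\frac{Q\delta}{\log2}+I(\beta),\qquad I(\beta)=\int_0^{t_\beta}f(\beta(t))^{Q+1}\,2^{(t-t_0)/\delta}\,dt.
\end{equation}

The arc $\beta([0,t_\beta])$ is covered by the sets $K_w$ with $w$ in
$$W'=\{w\in W:|\log(\Psi(w)/\Psi(z))|\le L+1\}.$$
A geodesic spends time at most $2$ in $K_w$. During that time, $f\le e^2f(w)$ and $2^{t/\delta}\le2\cdot2^{k(z,w)/\delta}$. By Lemma \ref{lem-pencil}, the mean value of $I$ satisfies
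\begin{align*}
\int I\,d\mathbb P&\le\sum_{w\in W'}4e^{2Q+2}f(w)^{Q+1}\,2^{(k(z,w)-t_0)/\delta}\,\mathbb P(\beta\cap K_w\ne\emptyset)\\
&\le128\,e^{2Q+2}\,2^{-22Q}\sum_{w\in W'}f(w)^{Q+1}.
\end{align*}
The values of $\log\Psi$ on $W'$ are covered by at most $2L+3$ unit intervals. Hence Lemma \ref{lem-pack} yields
$$\int I\,d\mathbb P\le256e^2\big(16e^32^{-22}\big)^Q(2L+3)\le\frac{2L+3}{4}.$$
Averaging \eqref{eq-L}, we obtain
$$L\le2t_0+\frac{2Q\delta}{\log2}+\frac32\le2\tau+50Q\delta.\qedhere$$
\end{proof}

\begin{cor}\label{cor-key}
We have
\begin{equation}\label{eq-sep}
\sigma(z,\gamma)\le e^{2\tau+50Q\delta}d(z).
\end{equation}
If $k(x,y)>1$, then also
\begin{equation}\label{eq-pom}
d(z)\le|z-x|+d(x)\le3e^{2\tau+50Q\delta}\diam(\gamma).
\end{equation}
\end{cor}

\begin{proof}
For \eqref{eq-sep}, take $\Psi(u)=\sigma(u,z)+d(z)$ in Lemma \ref{lem-key}. For \eqref{eq-pom}, take $\Psi(u)=|u-x|+d(x)$. By \eqref{eq-k2} we have $d(x)<2|x-y|$, so this function is at most $3\diam(\gamma)$ on $\gamma$.
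\end{proof}

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-3}}\label{sec-4}

\subsection*{Proof of Theorem \ref{thm-1}}
Write $x=\gamma(0)$ and $y=\gamma(1)$. We may assume that $x\ne y$. The separation estimate is \eqref{eq-sep} with $\tau=0$. The diameter inequality is the case $[s,t]=[0,1]$ of \eqref{eq-main}, and the length inequality follows by summing \eqref{eq-main} over partitions of $[0,1]$. So only \eqref{eq-main} needs proof.

Let $\Lambda=k(x,y)$, and let $\alpha:[0,\Lambda]\to G$ be parametrized by quasihyperbolic length. We first find partitions $0=\lambda_0<\dots<\lambda_N=\Lambda$ and $0=t_0<\dots<t_N=1$ such that, for all $i<j$,
\begin{align}
\diam\big(\alpha([\lambda_i,\lambda_j])\big)&\le6e^{60Q\delta}\diam\big(\gamma([t_i,t_j])\big),\label{eq-p1}\\
\ell\big(\alpha([\lambda_{j-1},\lambda_j])\big)&\le3e^{72Q\delta}\diam\big(\gamma([t_{j-1},t_j])\big).\label{eq-p2}
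\end{align}
If $\Lambda<6\delta$, take $N=1$ and use \eqref{eq-k3}.

Otherwise, choose the $\lambda_j$ so that $6\delta\le\lambda_j-\lambda_{j-1}\le12\delta$. The function $\pi(u)=(u|y)_x$ is $1$-Lipschitz with respect to $k$, and $\pi(x)=0$, $\pi(y)=\Lambda$. For $0<j<N$, let $t_j$ be the first time at which $\pi\circ\gamma=\lambda_j$. These times are strictly increasing.

Fix $i<j$, and put $a=\gamma(t_i)$ and $b=\gamma(t_j)$. Then $k(a,b)\ge\lambda_j-\lambda_i>1$. For $z=\alpha(\lambda)$ and any $u\in G$, a direct computation gives
$$(u|x)_z-(u|y)_z=\lambda-\pi(u).$$
Thus, if $\lambda_i+3\delta\le\lambda\le\lambda_j-3\delta$, both $(x|a)_z$ and $(b|y)_z$ are at least $3\delta$. Since
$$0=(x|y)_z\ge\min\{(x|a)_z,(a|b)_z,(b|y)_z\}-2\delta,$$
it follows that $(a|b)_z\le2\delta$. Moving the base point by at most $3\delta$, we get $(a|b)_z\le5\delta$ for every $z\in\alpha([\lambda_i,\lambda_j])$. Now \eqref{eq-pom}, applied to the restriction of $\gamma$ to $[t_i,t_j]$, shows that all these points satisfy
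$$\max\{d(z),|z-a|\}\le3e^{60Q\delta}\diam\big(\gamma([t_i,t_j])\big).$$
The bound for $|z-a|$ gives \eqref{eq-p1}. By \eqref{eq-k1}, the left side of \eqref{eq-p2} is at most $e^{12\delta}d(\alpha(\lambda_{j-1}))$, so the bound for $d(z)$ gives \eqref{eq-p2}.

Next we define $\omega$. For $t\in[t_{j-1},t_j]$, put $D_j(t)=\diam(\gamma([t_{j-1},t]))$. This function is continuous and nondecreasing, $D_j(t_j)>0$, and
$$D_j(t)-D_j(s)\le\diam(\gamma([s,t]))\quad\text{for }s\le t.$$
Let $\omega(t)$ be the point of $\alpha([\lambda_{j-1},\lambda_j])$ which cuts off an initial subarc whose length is the fraction $D_j(t)/D_j(t_j)$ of the whole. By \eqref{eq-p2},
$$\ell(\omega([s,t]))\le3e^{72Q\delta}\diam(\gamma([s,t]))\quad\text{whenever }t_{j-1}\le s\le t\le t_j.$$
A general interval $[s,t]$ is the union of at most two intervals of this kind and at most one interval $[t_i,t_j]$. Together with \eqref{eq-p1}, this proves \eqref{eq-main}, because $6e^{72Q\delta}+6e^{60Q\delta}\le e^{75Q\delta}$.
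\qed

\subsection*{Proof of Theorem \ref{thm-3}}
There are distinct points $y,z\in L\cap\Sigma$ with $x\in L[y,z]$. Let $\varepsilon>0$. The union of the balls $B(u,\min\{\varepsilon,d(u)\})$, $u\in\Sigma$, is an open connected subset of $G$, so it contains a curve $\gamma$ from $y$ to $z$. Then $\diam(\gamma)\le\diam(\Sigma)+2\varepsilon$ and $\sigma(x,\Sigma)\le\sigma(x,\gamma)+\varepsilon$.

By \eqref{eq-sep}, we have $\sigma(x,\gamma)\le e^{50Q\delta}d(x)$. If $k(y,z)>1$, then \eqref{eq-pom} gives $d(x)\le3e^{50Q\delta}\diam(\gamma)$. If $k(y,z)\le1$, then \eqref{eq-k3} gives $\sigma(x,\gamma)\le2e\diam(\gamma)$. In both cases,
$$\sigma(x,\gamma)\le3e^{100Q\delta}\min\{d(x),\diam(\gamma)\}.$$
Let $\varepsilon\to0$.
\qed

\section{Proof of Theorem \ref{thm-2}}\label{sec-5}

From now on, $c$ and $C$ denote positive absolute constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. In particular, none of these constants depends on the dimension. We fix $\eta=1/100$ and a real Hilbert space $E$ of finite or infinite dimension.

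\subsection{Unions of balls}

\begin{defn}
Let $\Gamma$ be a connected simple graph with at least two vertices and no triangles. A \emph{realization} of $\Gamma$ assigns to each vertex $v$ an open ball $B_v=B(c_v,r_v)\subset E$, with $r_v=\frac23|c_v|>0$, such that:
\begin{enumerate}
\item[(B1)] if $v,w$ are adjacent, then $r_v\le4r_w$ and $|c_v-c_w|\le(1-\eta)(r_v+r_w)$;
\item[(B2)] if $v\ne w$ are not adjacent, then $|c_v-c_w|\ge(1+\eta)(r_v+r_w)$.
\end{enumerate}
\end{defn}

The union $G=\bigcup_vB_v$ is a domain which omits the origin, so
\begin{equation}\label{eq-norm}
\tfrac13|c_v|\le|u|\le\tfrac53|c_v|\quad\text{and}\quad d(u)\le|u|\le\tfrac52r_v\quad\text{for }u\in B_v.
\end{equation}
The function $\rho_v(u)=r_v-|u-c_v|$ is concave and $1$-Lipschitz on $E$, and $\rho_v\le d$. Integrating along a segment, we get
\begin{equation}\label{eq-seg}
k(a,b)\le\frac{|a-b|}{\min\{\rho_v(a),\rho_v(b)\}}\quad\text{for }a,b\in B_v.
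\end{equation}
If $v,w$ are equal or adjacent, put $m_{vw}=(r_wc_v+r_vc_w)/(r_v+r_w)$. By (B1),
\begin{equation}\label{eq-m}
\min\{\rho_v(m_{vw}),\rho_w(m_{vw})\}\ge\eta r_v/4.
\end{equation}
If $v\ne w$ are not adjacent, then $\dist(B_v,B_w)\ge\eta(r_v+r_w)$ by (B2). In particular, each $x\in G$ lies in at most two balls. We choose a vertex $v(x)$ maximizing $\rho_v(x)$, and denote the maximum by $\rho(x)$.

\begin{lem}\label{lem-balls}
Let $G$ be the union of the balls of a realization of $\Gamma$.
\begin{enumerate}
\item $k(c_v,c_w)\le Cd_\Gamma(v,w)$ for all vertices $v,w$.
\item For every curve $\alpha$ in $G$ from $B_v$ to $B_w$ with $\ell_k(\alpha)<\infty$, there is a path in $\Gamma$ from $v$ to $w$, without repeated vertices and of length at most $C(\ell_k(\alpha)+1)$, all of whose balls meet $\alpha$.
\item $\rho\le d\le C\rho$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from \eqref{eq-seg} and \eqref{eq-m}.

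(2) By \eqref{eq-k1} and \eqref{eq-norm}, the balls of distinct nonadjacent vertices are at $k$-distance at least $\log(1+2\eta/5)$. Divide $\alpha$ into at most $C(\ell_k(\alpha)+1)$ pieces of smaller quasihyperbolic length. Choose a ball containing each division point, starting with $B_v$ and ending with $B_w$. Consecutive vertices are then equal or adjacent. Delete the loops of this walk.

(3) Let $x\in G$ and $v=v(x)$. If $\rho(x)>\eta^2r_v/64$, use \eqref{eq-norm}. Otherwise, $\lambda:=8\rho(x)/(\eta r_v)\le\eta/8$.

Apart from $B_v$, only balls of neighbors of $v$ can meet $U=B(x,\eta r_v/4)$. Two such neighbors are not adjacent, so their balls are at distance at least $\eta r_v/2$. Hence $U\cap G\subset B_v\cup B_w$ for a single neighbor $w$. Put $q=x+\lambda(x-m_{vw})$. Then $|q-x|<2\lambda r_v$, so $q\in U$. For $i\in\{v,w\}$, concavity and \eqref{eq-m} give
$$\rho_i(q)\le(1+\lambda)\rho_i(x)-\lambda\rho_i(m_{vw})\le2\rho(x)-\lambda\eta r_v/4=0.$$
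Thus $q\notin G$, and $d(x)\le2\lambda r_v=16\rho(x)/\eta$.
\end{proof}

For $x\in G$ and $s\ge0$, let $x_s$ be the point of the segment $[x,c_{v(x)}]$ at distance $\min\{s,|x-c_{v(x)}|\}$ from $x$. With $v=v(x)$, we have $\rho_v(x_s)=\min\{\rho(x)+s,r_v\}$. Therefore, for $s\le s'$,
\begin{equation}\label{eq-rad}
k(x_s,x_{s'})\le\log\frac{\rho(x)+s'}{\rho(x)+s},\qquad k(x_s,c_v)\le\log\frac{r_v}{\min\{\rho(x)+s,r_v\}}.
\end{equation}
We call $x$ and $y$ \emph{near} if $d_\Gamma(v(x),v(y))\le1$, and \emph{far} otherwise.

\begin{lem}\label{lem-near}
If $x,y$ are near and $s\ge|x-y|$, then $k(x_s,y_s)\le C$.
\end{lem}

\begin{proof}
Let $v=v(x)$ and $w=v(y)$, and assume that $s>0$. If $s\ge\eta r_v/8$, use \eqref{eq-rad} and Lemma \ref{lem-balls}(1). Otherwise, put $\lambda=8s/(\eta r_v)<1$ and $q=(1-\lambda)x+\lambda m_{vw}$. Both $\rho_v(x)$ and $\rho_w(x)$ exceed $-s$, so concavity and \eqref{eq-m} show that $\rho_v(q)$ and $\rho_w(q)$ are at least $s$. The same is true of $\rho_v(x_s)$ and $\rho_w(y_s)$. Since $|q-x|\le16s/\eta$, both $x_s$ and $y_s$ are within distance $Cs$ of $q$. Now apply \eqref{eq-seg} in $B_v$ and in $B_w$.
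\end{proof}

\begin{lem}\label{lem-hyp}
If the geodesic triangles of $\Gamma$ are $\Delta$-thin, where $\Delta\ge1$, then $G$ is $C\Delta$-hyperbolic.
\end{lem}

\begin{proof}
If $x,y$ are near, let
$$P(x,y)=\{x_s,y_s:0\le s\le|x-y|\}.$$
If they are far, let $P(x,y)$ consist of all points $x_s,y_s$ with $s\ge0$, together with the centers $c_u$ of the vertices of a geodesic $[v(x),v(y)]$ of $\Gamma$. In the far case, $|x-y|\ge\eta(r_{v(x)}+r_{v(y)})$, so \eqref{eq-rad} gives
\begin{equation}\label{eq-far}
k(x_s,x_{|x-y|})\le C\quad\text{and}\quad k(y_s,y_{|x-y|})\le C\quad\text{for }s\ge|x-y|.
\end{equation}
We check three properties.

(a) \emph{Any two points of $P(x,y)$ are joined by a finite chain in $P(x,y)$ whose steps have $k$-length at most $C$.} This follows from Lemmas \ref{lem-balls}(1) and \ref{lem-near}.

(b) \emph{The $k$-diameter of $P(x,y)$ is at most $C(k(x,y)+1)$.} For $s\le|x-y|$, we get from \eqref{eq-rad}, Lemma \ref{lem-balls}(3), and \eqref{eq-k1} that
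$$k(x,x_s)\le\log\Big(1+\frac{|x-y|}{\rho(x)}\Big)\le k(x,y)+C,$$
and likewise for $y$. In the far case, use in addition \eqref{eq-far} and parts (1) and (2) of Lemma \ref{lem-balls}.

(c) \emph{For every $z\in G$, the set $P(x,y)$ lies within $k$-distance $C\Delta$ of $P':=P(x,z)\cup P(z,y)$.} Consider first $x_s$ with $0<s\le|x-y|$. By \eqref{eq-rad}, $k(x_s,x_{s/2})\le\log2$. If $x,z$ are far, or if $|x-z|\ge s/2$, then $x_{s/2}\in P(x,z)$. Otherwise $|z-y|>s/2$, so $z_{s/2}\in P(z,y)$, and $k(x_{s/2},z_{s/2})\le C$ by Lemma \ref{lem-near}. Thus $x_s$ is within $C$ of $P'$. By symmetry, so is $y_s$, and this settles the case where $x,y$ are near.

If $x,y$ are far, then \eqref{eq-far} extends this conclusion to all $s$, and in particular to $c_{v(x)}$ and $c_{v(y)}$. A vertex $u$ of $[v(x),v(y)]$ is within $\Delta+1$ of a vertex $u'$ of, say, $[v(x),v(z)]$. If $x,z$ are far, then $c_{u'}\in P'$. If they are near, then $k(c_{u'},c_{v(x)})\le C$. In either case, Lemma \ref{lem-balls}(1) shows that $c_u$ is within $C\Delta$ of $P'$.

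Choose $\Delta'=C\Delta$ larger than the bounds in (a) and (c). Let $\mathcal G$ be the graph with vertex set $G$ in which distinct points are adjacent when their $k$-distance is at most $\Delta'$. As $k$ is a length metric,
$$k/\Delta'\le d_{\mathcal G}\le k/\Delta'+1.$$
By (a), (b), and (c), the subgraphs spanned by the sets $P(x,y)$ satisfy the hypotheses of Lemma \ref{lem-bow} with an absolute constant $h$. So $\mathcal G$ is $C$-hyperbolic, and the last display shows that $(G,k)$ is $C\Delta'$-hyperbolic.
\end{proof}

\subsection{Graded graphs}\label{sub-graded}
Let $H$ be a connected graph, possibly with multiple edges, in which each vertex has a \emph{level} in $\{0,1,2,\dots\}$ and each edge joins consecutive levels. Suppose that unit vectors $\theta_\xi\in E$ are assigned to the vertices and edges $\xi$ of $H$ so that:
\begin{enumerate}
\item[(D1)] $1/4\le\langle\theta_\sv,\theta_\se\rangle\le1/2$ if $\sv$ is an end point of the edge $\se$;
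\item[(D2)] $\langle\theta_\xi,\theta_{\xi'}\rangle\le1/20$ if $\xi,\xi'$ are distinct edges, or distinct vertices of the same level, or a vertex and an edge which are not incident.
\end{enumerate}

Fix an integer $T\ge2$ and a sign $\kappa\in\{1,-1\}$. Let $\Gamma$ be obtained by dividing each edge of $H$ into $T+2$ edges. An edge $\se$ from a vertex $\sv$ of level $j$ to a vertex $\sv'$ of level $j+1$ becomes a path, whose vertices we label
$$(jT,\sv),\ (jT,\se),\ (jT+1,\se),\ \dots,\ ((j+1)T,\se),\ ((j+1)T,\sv').$$
We call $t$ the \emph{depth} of the vertex $(t,\xi)$ and of its ball, and we set
$$c_{(t,\xi)}=4^{-\kappa t}\theta_\xi.$$

\begin{lem}\label{lem-real}
These centers define a realization of $\Gamma$.
\end{lem}

\begin{proof}
The graph $\Gamma$ has no triangles, and adjacent balls have ratio of radii at most $4$. For distinct vertices $v=(t,\xi)$ and $w=(t',\xi')$, put $R=|c_v-c_w|/(r_v+r_w)$.

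Suppose that $v,w$ are adjacent. If $t=t'$, then (D1) gives $R\le\frac34\sqrt{3/2}<0.92$. Otherwise $\xi=\xi'$ and $R=0.9$.

Suppose that they are not adjacent. If $t=t'$, then (D2) gives $R\ge\frac34\sqrt{1.9}>1.03$. If $|t-t'|=1$, then $\xi\ne\xi'$, and they are not both vertices of $H$ because $T\ge2$. Hence $\langle\theta_\xi,\theta_{\xi'}\rangle\le1/2$ and $R\ge\frac3{10}\sqrt{13}>1.08$. If $|t-t'|\ge2$, then $R\ge\frac32\cdot\frac{15}{17}>1.3$.
\end{proof}

The \emph{core curve} of a path in $\Gamma$ is the polygon through the centers of its balls. It lies in the union of these balls. If $\kappa=1$, the core curve of a part of one subdivided edge, all of whose depths are at least $t$, has length at most $C4^{-t}$.

We shall use the following graphs. For $1\le m\le\infty$, the vertices of $H_m$ are the pairs $(j,a)$, where $j$ is an integer with $0\le j\le m$ and $a\in2^{-j}\mathbb Z\cap[0,1]$. The level of $(j,a)$ is $j$. We join $(j,a)$ to $(j+1,a')$ if $|a-a'|\le2^{-j-1}$. All degrees are at most $5$. For $\sv=(j,a)$ and $\sv'=(j',a')$, put
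$$\mu(\sv,\sv')=\max\{2^{-j},2^{-j'},|a-a'|\}.$$

\begin{lem}\label{lem-H}
We have
\begin{equation}\label{eq-dH}
-2\le d_{H_m}(\sv,\sv')-\big(j+j'+2\log_2\mu(\sv,\sv')\big)\le6.
\end{equation}
Moreover, the geodesic triangles of $H_m$ are $C$-thin.
\end{lem}

\begin{proof}
Write $\mu=\mu(\sv,\sv')$, and let $i$ be the integer with $\mu\le2^{-i}<2\mu$. Then $0\le i\le\min\{j,j'\}$. Going directly from $\sv$ or $\sv'$ to level $i$ changes the second coordinate by less than $2^{-i}$. So the two vertices reached are at most two grid steps apart. Consecutive vertices of one level have a common neighbor, and hence $d_{H_m}(\sv,\sv')\le j+j'-2i+4$. This gives the upper bound.

Conversely, consider a path from $\sv$ to $\sv'$ whose least level is $i$, and write its length as $j+j'-2i+s$ with $s\ge0$. Select one edge between each pair of consecutive levels on the way from $\sv$ to level $i$, and likewise on the way from there to $\sv'$. The selected edges change the second coordinate by at most $2\cdot2^{-i}$ in total. Each of the other $s$ edges changes it by at most $2^{-i-1}$. Thus $\mu\le2^{-i}(2+s/2)\le2^{1-i+s/2}$, which gives the lower bound.

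By \eqref{eq-dH}, the Gromov product of $\sv,\sv'$ based at $(0,0)$ differs from $-\log_2\mu(\sv,\sv')$ by at most $C$. Since $\mu(\sv,\sv')\le2\max\{\mu(\sv,\sv''),\mu(\sv'',\sv')\}$, the graph is $C$-hyperbolic.
\end{proof}

To define the directions, take an orthonormal family $\{\varepsilon_\xi\}$ indexed by the vertices and edges of $H_m$, and put
\begin{equation}\label{eq-theta}
\theta_\se=\varepsilon_\se,\qquad\theta_\sv=\frac1{\sqrt5}\Big(\sqrt{5-\deg\sv}\;\varepsilon_\sv+\sum_{\se\ni\sv}\varepsilon_\se\Big).
\end{equation}
The inner products in (D1) equal $1/\sqrt5$, and those in (D2) vanish. Both conditions persist if the inner products change by at most $1/20$. For finite $m$ there are at most $2^{m+4}$ directions. By Lemma \ref{lem-JL}, there is therefore an absolute constant $C_1$ such that $H_m$ admits directions in $\R^n$ satisfying (D1) and (D2) whenever $n\ge C_1m$.

\begin{lem}\label{lem-climb}
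Let $G$ be constructed from $H_M$, where $M\le\infty$, with any directions satisfying (D1) and (D2). Then $G$ is $CT$-hyperbolic. For each finite $m$ with $1\le m\le M$, there are points $x\ne y$ and a curve $\gamma$ joining them in $G$ such that:
\begin{enumerate}
\item $\gamma$ lies in balls of depth at least $(m-1)T$;
\item if $\kappa=1$, then $\ell(\gamma)\le C2^m4^{-(m-1)T}$;
\item if $\lambda\ge1$, every curve $\alpha$ from $x$ to $y$ with $\ell_k(\alpha)\le\lambda k(x,y)$ meets a ball of depth at most $T\log_2(C\lambda m)$.
\end{enumerate}
\end{lem}

\begin{proof}
As a metric graph, $\Gamma$ is $H_M$ dilated by the factor $T+2$. So the first assertion follows from Lemmas \ref{lem-H} and \ref{lem-hyp}.

Let $x$ and $y$ be the centers corresponding to the vertices $(m,0)$ and $(m,1)$ of $H_M$. Let $\gamma$ be the core curve of the subdivided path
$$(m,0),\ (m-1,0),\ (m,2^{-m}),\ (m-1,2\cdot2^{-m}),\ \dots,\ (m-1,1),\ (m,1).$$
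This path has $2^m+2$ edges in $H_M$, which proves (1) and (2).

By \eqref{eq-dH} and Lemma \ref{lem-balls}(1), we have $k(x,y)\le CmT$. Lemma \ref{lem-balls}(2) then associates with $\alpha$ a path of length at most $C\lambda mT$ in $\Gamma$. It is the subdivision of a path from $(m,0)$ to $(m,1)$ in $H_M$ with at most $C\lambda m$ edges. If $i$ is the least level on this path, each edge changes the second coordinate by at most $2^{-i-1}$. Hence $2^i\le C\lambda m$, and $\alpha$ meets a ball of depth $iT$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-2}}
We take $\kappa=1$ for statement (1) and $\kappa=-1$ for statement (2). The domains below are $C_2T$-hyperbolic, with $C_2$ absolute. We set $T=\lfloor\delta/C_2\rfloor$, so that $T\asymp\delta$, and $T$ is as large as we wish if $\delta_0$ is large.

Suppose that $\gamma$ lies in balls of depth at least $t_2$, and that a curve $\alpha$ with the same end points contains a point $z$ in a ball of depth at most $t_1$, where $t_1\le t_2-2$. Then \eqref{eq-norm} gives
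\begin{align}
\diam(\alpha)&\ge\tfrac13\,4^{-t_1}-\tfrac53\,4^{-t_2}\ge\tfrac15\,4^{-t_1}&&\text{if }\kappa=1,\label{eq-gap1}\\
\dist(z,\gamma)/d(z)&\ge\tfrac15\,4^{t_2-t_1}-1&&\text{if }\kappa=-1.\label{eq-gap2}
\end{align}

Assume first that $n\ge n_0$, where $n_0$ is a large absolute constant. Let $m=\lfloor n/C_1\rfloor$, construct $G\subset\R^n$ from $H_m$, and apply Lemma \ref{lem-climb} with $\lambda=1$. As $m$ is large, we may take $t_1=(m/2-1)T$ and $t_2=(m-1)T$. If $\kappa=1$, then
$$\frac{\diam(\alpha)}{\ell(\gamma)}\ge c\,2^{-m}4^{mT/2}\ge2^{mT/4}.$$
If $\kappa=-1$, the right side of \eqref{eq-gap2} is also at least $2^{mT/4}$. Since $mT\asymp n\delta$, both statements follow.

Assume now that $2\le n<n_0$. Let $H$ consist of two vertices $\sv_0,\sv_1$, of levels $0$ and $1$, joined by two edges $\se,\se'$. In $\R^2\subset\R^n$, take
$$\theta_{\sv_0}=\theta_{\sv_1}=(1,0),\qquad\theta_\se=\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad\theta_{\se'}=\big(\tfrac12,-\tfrac{\sqrt3}2\big).$$
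Conditions (D1) and (D2) hold. The graph $\Gamma$ is a cycle of length $2T+4$, so $G$ is $CT$-hyperbolic by Lemma \ref{lem-hyp}.

For an integer $s$ with $0\le s\le T$, let $x=c_{(s,\se)}$ and $y=c_{(s,\se')}$. By Lemma \ref{lem-balls}, a geodesic $\alpha$ from $x$ to $y$ meets all balls of an arc of $\Gamma$ from $(s,\se)$ to $(s,\se')$ of length at most $C_3(s+1)$, with $C_3$ absolute. Choose $s$ maximal with $(C_3+2)(s+1)\le T$. The arc through $(T,\sv_1)$ has length $2(T-s)+2>C_3(s+1)$. So $\alpha$ meets the ball of $(0,\sv_0)$.

Let $\gamma$ be the core curve of the arc through $(T,\sv_1)$. If $\kappa=1$, then $\ell(\gamma)\le C4^{-s}$. By \eqref{eq-gap1} and \eqref{eq-gap2} with $t_1=0$ and $t_2=s$, both ratios in question are at least $2^s$ once $\delta_0$ is large. This suffices, because $s\asymp\delta$ and $n<n_0$.

The last assertion of the theorem follows from (1), (2), and Theorem \ref{thm-1}, since $\diam\le\ell$ for curves and $\dist(z,\gamma)\le\sigma(z,\gamma)$.
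\qed

\section{Proof of Theorem \ref{thm-4}}\label{sec-6}

Write $\ell^2=E_0\oplus\R$, and denote its points by $(p,h)$. Construct $G\subset\ell^2$ from $H_\infty$ with $T=2$, $\kappa=1$, and the directions \eqref{eq-theta}, chosen in $E_0$. Then $G$ is bounded, and it is Gromov hyperbolic by Lemma \ref{lem-climb}. Let $x_m,y_m,\gamma_m$ be given by that lemma. For fixed $\lambda$ and large $m$, \eqref{eq-gap1} yields
$$\diam(\alpha_m)\ge c(\lambda m)^{-4},\qquad\text{whereas}\qquad\ell(\gamma_m)\le C8^{-m}.$$
This proves the first assertion. The proof of the second is divided into two lemmas.

For each vertex $v$ of $\Gamma$, choose a vertex $\bar v=(j_v,a_v)$ of $H_\infty$ within distance $2$ of $v$ in $\Gamma$. Then $r_v^{1/4}\asymp2^{-j_v}$, and $|a_v-a_w|\le Cr_v^{1/4}$ if $v,w$ are adjacent. For $p\in E_0$, put
$$\psi_v(p)=\max\Big\{0,\ 1+\frac\eta2-\frac{|p-c_v|}{r_v}\Big\}.$$
By (B2), the supports of $\psi_v$ and $\psi_w$ are disjoint unless $v,w$ are equal or adjacent. The open set $U=\bigcup_v\{\psi_v>0\}$ omits the origin. On $U$ and $U\times\R$, respectively, define
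$$\varphi=\frac{\sum_va_v\psi_v}{\sum_v\psi_v},\qquad F(p,h)=\big(|p|^{-3/4}p,\ |p|^{-3/4}h+\varphi(p)\big).$$
The map $p\mapsto|p|^{-3/4}p$ has inverse $q\mapsto|q|^3q$. Hence $F$ is a homeomorphism of $U\times\R$ onto an open subset of $\ell^2$. As $G\subset U\times\R$, the set $G'=F(G)$ is a domain. Let $d'$ be its boundary distance, and put $N_v=B(c_v,(1+\eta/4)r_v)\subset\ell^2$.

\begin{lem}\label{lem-F}
The map $F:G\to G'$ is bilipschitz in the quasihyperbolic metrics.
\end{lem}

\begin{proof}
For $(p,h)\in N_v$, we have $|p|\asymp r_v$, $|h|\le2r_v$, and $\psi_v(p)\ge\eta/4$. Only $v$ and its at most five neighbors contribute to $\varphi(p)$, and their functions $\psi_w$ are $C/r_v$-Lipschitz. Writing $\varphi-a_v=\sum_w(a_w-a_v)\psi_w/\sum_w\psi_w$, we see that
\begin{equation}\label{eq-phi}
|\varphi(p)-a_v|\le Cr_v^{1/4}\quad\text{for }(p,h)\in N_v,
\end{equation}
and that $\varphi$ is $Cr_v^{-3/4}$-Lipschitz there. So $F$ is $Cr_v^{-3/4}$-Lipschitz on $N_v$.

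For $u=(p,h)$ and $u'=(p',h')$ in $N_v$, the first component of $F$ and the formula for its inverse give $|p-p'|\le Cr_v^{3/4}|F(u)-F(u')|$. The second component then gives the same bound for $|h-h'|$. Thus
\begin{equation}\label{eq-bl}
|F(u)-F(u')|\asymp r_v^{-3/4}|u-u'|\quad\text{for }u,u'\in N_v.
\end{equation}

Let $u=(p,h)\in B_v$ and $0<s\le\eta r_v/8$. The image of $B(u,s)$ is open. By \eqref{eq-bl}, the image of the closed ball is complete, hence closed. The boundary of $F(B(u,s))$ therefore lies in the image of the sphere, and so
\begin{equation}\label{eq-open}
F(B(u,s))\supset B\big(F(u),cr_v^{-3/4}s\big).
\end{equation}
We claim that
\begin{equation}\label{eq-dprime}
d'(F(u))\asymp r_v^{-3/4}d(u).
\end{equation}
The lower bound follows from \eqref{eq-open} with $s=\min\{d(u),\eta r_v/8\}\asymp d(u)$. For the upper bound, suppose first that $d(u)<\eta r_v/8$. Choose $q\notin G$ with $|q-u|<2d(u)$. Then $q\in N_v$ and $F(q)\notin G'$, so \eqref{eq-bl} applies. If $d(u)\ge\eta r_v/8$, note that $G'$ omits the line $\{0\}\times\R$. Hence $d'(F(u))\le|p|^{1/4}\le Cr_v^{-3/4}d(u)$.

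By \eqref{eq-bl} and \eqref{eq-dprime}, both $F$ and $F^{-1}$ increase the quasihyperbolic length of curves by at most a constant factor.
\end{proof}

\begin{lem}\label{lem-Gprime}
The domain $G'$ is uniform.
\end{lem}

\begin{proof}
Let $x,y\in G$ be distinct, and put $v=v(x)$, $w=v(y)$, and $D=|F(x)-F(y)|$. By Lemmas \ref{lem-unif} and \ref{lem-F}, it suffices to show that
\begin{equation}\label{eq-goal}
k(x,y)\le C\log\Big(1+\frac D{d'(F(x))}\Big)+C\log\Big(1+\frac D{d'(F(y))}\Big)+C.
\end{equation}
By \eqref{eq-dprime} and Lemma \ref{lem-balls}(3),
\begin{equation}\label{eq-dF}
d'(F(x))\asymp r_v^{-3/4}\rho(x)\asymp2^{-j_v}\rho(x)/r_v.
\end{equation}
By \eqref{eq-open} and the injectivity of $F$,
\begin{equation}\label{eq-out}
D\ge cr_v^{1/4}\quad\text{if }y\notin N_v.
\end{equation}
The same statements hold with $(x,v)$ and $(y,w)$ interchanged.

Suppose that $x,y$ are near. Then $|x-y|\le Cr_v$, so \eqref{eq-bl} or \eqref{eq-out} gives $D\ge cr_v^{-3/4}|x-y|$. Hence $|x-y|/\rho(x)\le CD/d'(F(x))$, and likewise for $y$. By \eqref{eq-rad} and Lemma \ref{lem-near},
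$$k(x,y)\le\log\Big(1+\frac{|x-y|}{\rho(x)}\Big)+\log\Big(1+\frac{|x-y|}{\rho(y)}\Big)+C,$$
and \eqref{eq-goal} follows.

Suppose that $x,y$ are far. Then $y\notin N_v$ and $x\notin N_w$ by (B2), so $2^{-j_v}+2^{-j_w}\le CD$ by \eqref{eq-out}. By \eqref{eq-phi}, the last coordinate of $F(x)$ is within $C2^{-j_v}$ of $a_v$, and that of $F(y)$ is within $C2^{-j_w}$ of $a_w$. Therefore $\mu:=\mu(\bar v,\bar w)\le CD$. From \eqref{eq-rad}, Lemma \ref{lem-balls}(1), and \eqref{eq-dH}, we obtain
$$k(x,y)\le\log\frac{r_v}{\rho(x)}+\log\frac{r_w}{\rho(y)}+C\log(2^{j_v}\mu)+C\log(2^{j_w}\mu)+C.$$
All four logarithms are nonnegative. By \eqref{eq-dF},
$$2^{j_v}\mu\cdot\frac{r_v}{\rho(x)}\le\frac{CD}{d'(F(x))},$$
and likewise for $y$. This proves \eqref{eq-goal}.
\end{proof}

Lemmas \ref{lem-F} and \ref{lem-Gprime} complete the proof of Theorem \ref{thm-4}. \qed

\end{document}
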